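\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\mdus}{mdus}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}
\title{Discrete groups that satisfy Chu duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an algebraic condition that is necessary and sufficient for a discrete group to satisfy Chu duality. We then prove that a maximally almost periodic discrete group without non-abelian free subgroups is Chu reflexive if the images of its finite dimensional unitary representations are all separated by representations of one fixed dimension. These hypotheses hold exactly when every quotient of the group is Chu reflexive. This removes the $FC$, torsion and exponent assumptions from a theorem of Hern\'andez and Wu. It is not enough to bound the dimension for the group alone: for a finite group $F$, all subgroups of the direct sum $F^{(\N)}$ are Chu reflexive if and only if the Sylow subgroups of $F$ are abelian. Finally, the countable Chu reflexive groups form a complete coanalytic set, so no Borel condition describes them.
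\end{abstract}
\maketitle

\section{Introduction}
The theorems of Pontryagin and of Tannaka and Kre\u{\i}n rebuild a locally compact abelian group, or a compact group, from its finite dimensional unitary representations. Chu \cite{chu} gave a construction that contains both. It assigns to a locally compact group $G$ a topological group $G^{xx}$, the \emph{Chu quasi-dual}, and $G$ is called \emph{Chu reflexive}, or just \emph{Chu}, when the evaluation map $\epsilon_G:G\to G^{xx}$ is a topological isomorphism. The basic problem of the theory is to decide which groups have this property (see the survey \cite{GHW}).

For discrete groups only partial answers have been available. Virtually abelian groups are Chu. Heyer \cite{heyer73} showed that a direct sum of copies of $S_3$ is Chu, and Moran \cite{moran} found a direct sum of finite groups that is not. Write $\mdus(G)$ for the least dimension in which the unitary representations of $G$ separate points. Hern\'andez and Wu \cite[Theorem 3.1]{HW} proved that a maximally almost periodic torsion $FC$ group $G$ is Chu if $G'$ has finite exponent and $\mdus(G/H)$ is bounded as $H$ runs over the normal subgroups that are co-finite in $G'$. Later, Thom \cite{thom} proved that a finitely generated Chu group is virtually abelian, and Ferrer and Hern\'andez \cite{FH} determined when $G^{xx}$ is the Bohr compactification.

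Here we treat arbitrary discrete groups. Theorem \ref{th_char} characterizes the Chu groups by a residual condition together with the solvability of certain systems of congruences. Our main result, Theorem \ref{th_main}, shows that the theorem of Hern\'andez and Wu stays true without its $FC$, torsion and exponent hypotheses, provided that free subgroups are excluded and the bound on $\mdus$ is imposed on the images of representations. In this form the theorem has a converse: it describes exactly the groups all of whose quotients are Chu.

One would like to go further and ask only that $\mdus(G)$ be finite and that $G$ have no non-abelian free subgroup, since these two conditions are necessary for $G$ to be Chu. We prove that they are not sufficient, even for $FC$ groups of finite exponent with $\mdus(G)=2$ (Theorem \ref{th_sylow}). The examples also show that a discrete group need not be dense in its quasi-dual, and that a discrete quasi-dual need not be Chu. Moreover, no Borel condition can be added to close the gap (Theorem \ref{th_complete}).

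Theorem \ref{th_sylow} has a counterpart in the theory of natural dualities, where one fixed finite group replaces the unitary groups. In that sense a finite group is dualizable if its Sylow subgroups are abelian (Nickodemus \cite{nick}, Kearnes and Szendrei \cite{KS}), and is not dualizable otherwise (Quackenbush and Szab\'o \cite{QS}). Our counterexamples follow the idea of a ``ghost element'' from that theory \cite{CD}. The additional difficulty is that a single ghost must be continuous in all dimensions at once.

\section{Basic Definitions and Facts}
Groups are discrete unless the context gives them another topology, and representations are unitary and finite dimensional. A group is \emph{maximally almost periodic} (MAP) if its representations separate points. The space $G^x_n=\Hom(G,U(n))$ is compact under pointwise convergence, and $\mdus(G)\in\N\cup\{\infty\}$ is the least $n$ for which it separates points. Each representation $D$ extends to the Bohr compactification $bG$. By Tannaka duality, $G^{xx}$ is the group of those $p\in bG$ for which $D\mapsto D(p)$ is continuous on every $G^x_n$. It carries the topology of uniform convergence on each $G_n^x$ (see \cite{chu,heyer70}). A homomorphism $G\to H$ extends to $bG\to bH$, and the extension maps $G^{xx}$ into $H^{xx}$. It follows that a retract of a Chu group is Chu.

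Let $\Omega_m=\Omega_m(G)$ be the set of normal subgroups $Y$ such that $G/Y$ has an abelian normal subgroup of index at most $m$, and put $\Omega=\bigcup_m\Omega_m$. A normal subgroup that contains a member of $\Omega_m$ belongs to $\Omega_m$. If $Y\in\Omega_m$ and $Y_1\in\Omega_n$, then $Y\cap Y_1\in\Omega_{mn}$. The pairs $(Y,B)$ of normal subgroups with $B'\subset Y\subset B$ and $[G:B]\le m$ form a closed subset of $2^G\times 2^G$, so $\Omega_m$ is compact in $2^G$. We use compactness in two ways.
\begin{enumerate}
\item[(C1)] Let $\cY$ be a compact set of normal subgroups, and choose a finite set $S_Y\subset Y$ for each $Y\in\cY$. Then there are $Y_1,\dots,Y_k\in\cY$ such that every member of $\cY$ contains some $S_{Y_i}$. If $\bigcap\cY$ is trivial, the normal closures of these $k$ sets therefore have trivial intersection.
\item[(C2)] Suppose that an open subset of $\Omega_m$ includes every member of $\Omega_m$ containing a set $T$. Then the same is true with $T$ replaced by some finite subset of $T$. The analogous statement holds for $G_n^x$ and the representations that are trivial on $T$.
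\end{enumerate}

The first part of the next theorem rests on the theorems of Tits and Jordan.

\begin{theorem}[Thom {\cite[Proposition 2.3 and Corollary 1.2]{thom}}]\label{th_thom}\
\begin{enumerate}
\item There is a non-decreasing function $j$ such that every subgroup of $U(n)$ without non-abelian free subgroups has an abelian normal subgroup of index at most $j(n)$.
\item For all $n$ and $\varepsilon>0$ there is a non-trivial word $w$ in the free group of rank two with $\|w(u,v)-I\|\le\varepsilon$ for all $u,v\in U(n)$.
\end{enumerate}
\end{theorem}

Thus, if $G$ has no non-abelian free subgroup, then $\ker D\in\Omega_{j(n)}$ for all $D\in G_n^x$. The following facts are well known.

\begin{lemma}\label{le_va}
Let $G$ have an abelian normal subgroup $B$ of index at most $m$.
\begin{enumerate}
\item For $1\ne p\in bG$ there is $D\in G^x_m$ with $\|D(p)-I\|\ge1$.
\item $G^{xx}=G$.
\end{enumerate}
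\end{lemma}
\begin{proof}
The closure $\overline B$ is an open abelian normal subgroup of $bG$, and $bG/\overline B=G/B$.

(1) If $p\notin\overline B$, take the regular representation of $G/B$. Otherwise induce a character $\chi$ of $\overline B$ with $|\chi(p)-1|\ge1$. Add trivial summands to reach dimension $m$.

(2) Let $p\in G^{xx}$. After multiplying by an element of $G$, we may assume that $p\in\overline B$. For $\chi\in\widehat B$, the induced representation, written with respect to a fixed transversal starting with $1$, depends continuously on $\chi$. Its first diagonal entry extends $\chi$ to $\overline B$. So $\chi\mapsto\chi(p)$ is a continuous character of $\widehat B$, and $p\in B$ by Pontryagin duality.
\end{proof}

A group is \emph{monolithic} if it has a least non-trivial normal subgroup, its \emph{monolith}. When $G/K$ is monolithic we call $K$ a \emph{monolithic kernel}, and we call $a\in G$ a \emph{witness} for $K$ if $aK$ is a non-trivial element of the monolith. Equivalently, $K$ is maximal among the normal subgroups that omit $a$. By Zorn's lemma, every normal subgroup is an intersection of monolithic kernels.

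\begin{lemma}\label{le_mod}
Let $K$ be a monolithic kernel and let $A,Y$ be normal subgroups.
\begin{enumerate}
\item If $A\not\subset K$, then $A$ contains a witness $a$ for $K$. If moreover $a\notin(A\cap Y)(A\cap K)$, then $A\cap Y\subset K$.
\item If $A\cap Y\subset K$, then there is $K_1\supset Y$, either equal to $G$ or a monolithic kernel, such that $A\cap K_1\subset K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subgroup $AK$ contains a witness, hence so does $A$. If $A\cap Y\not\subset K$, then $a=yk$ with $y\in A\cap Y$ and $k\in K$, and necessarily $k\in A$.

(2) If $A\subset K$, take $K_1=G$. Otherwise take $a$ as in (1). The subgroup $Y(A\cap K)$ meets $A$ in $A\cap K$, so it omits $a$. Enlarge it to a normal subgroup $K_1$ that is maximal with this property, and apply (1) to $K_1$.
\end{proof}

\section{Groups Without Free Subgroups}
A \emph{thread} of $G$ is an element $x=(x_Y)$ of $\varprojlim_{Y\in\Omega}G/Y$. We write $x\equiv g\pmod Y$ when $x_Y=gY$. The thread is \emph{principal} if there is one $g\in G$ with $x\equiv g\pmod Y$ for all $Y\in\Omega$. It is \emph{finitary} if for every $m$ there is a finite set $F_m\subset G$ such that, modulo each $Y\in\Omega_m$, the thread is congruent to an element of $F_m$. Consider also the condition
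\begin{equation}\tag{R}
\textstyle\bigcap\Omega_m(G)=\{1\}\quad\text{for some }m.
\end{equation}
The aim of this section is the following characterization.

\begin{theorem}\label{th_char}
A discrete group $G$ is Chu if and only if it satisfies {\rm(R)} and all its finitary threads are principal. Moreover, the following are equivalent:
\begin{enumerate}
\item $G$ satisfies {\rm(R)};
\item $G$ has no non-abelian free subgroup and $\mdus(G)<\infty$;
\item $\epsilon_G$ is a topological embedding.
\end{enumerate}
\end{theorem}

We prove it by computing the quasi-dual.

\begin{lemma}\label{le_open}
If $x$ is a finitary thread and $g\in G$, then the set $\{Y\in\Omega_m:x\equiv g\pmod Y\}$ is open in $\Omega_m$.
\end{lemma}
\begin{proof}
Let $Y$ belong to this set, and let $Y_1\in\Omega_m$ contain the finite set $Y\cap g^{-1}F_{m^2}$. Choose $f\in F_{m^2}$ with $x\equiv f\pmod{Y\cap Y_1}$. Then $g^{-1}f\in Y$, so $g^{-1}f\in Y_1$ and $x\equiv g\pmod{Y_1}$.
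\end{proof}

\begin{proposition}\label{pr_threads}
If $G$ has no non-abelian free subgroup, then $G^{xx}$ is canonically isomorphic to the group of finitary threads. The subgroups $U_m=\{x:x\equiv1\pmod Y\text{ for all }Y\in\Omega_m\}$ form a neighborhood base at the identity.
\end{proposition}
\begin{proof}
Let $p\in G^{xx}$. By Lemma \ref{le_va}(2), its images in the groups $b(G/Y)$, $Y\in\Omega$, form a thread $x$. This thread determines $p$, since the kernel of every representation lies in $\Omega$.

Let $Y\in\Omega_m$ and $x\equiv g\pmod Y$. The open set
\[\{D\in G_m^x:\|D(g^{-1}p)-I\|<1\}\]
contains every $D$ that is trivial on $Y$. By (C2), it contains every $D$ that is trivial on some finite set $S_Y\subset Y$. Lemma \ref{le_va}(1) then gives $x\equiv g$ modulo every member of $\Omega_m$ containing $S_Y$. By (C1), $x$ is finitary.

Conversely, let $x$ be finitary and write $x_Y=g_YY$. For each representation $D$, the matrix $D(g_Y)$ is the same for all $Y\subset\ker D$. Hence the net $(g_Y)$ converges in $bG$ to a point $p$, whose images are the $x_Y$. If $D,E\in G_n^x$, then $\ker D\cap\ker E\in\Omega_k$ with $k=j(n)^2$. So there is $f\in F_k$ with $D(p)=D(f)$ and $E(p)=E(f)$, and
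\[\|D(p)-E(p)\|\le\max_{f\in F_k}\|D(f)-E(f)\|.\]
Therefore $p\in G^{xx}$.

Finally, $G_n^x$ is trivial on $U_{j(n)}$, while $U_m$ contains every $p$ such that $\|D(p)-I\|<1$ for all $D\in G^x_m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_char}]
Condition (R) implies the law $[g^{m!},h^{m!}]=1$. So if $G$ has a non-abelian free subgroup, then (1) and (2) fail, and (3) fails by Theorem \ref{th_thom}(2). Suppose there is no such subgroup. Then (1) and (2) are equivalent by Lemma \ref{le_va}(1) and Theorem \ref{th_thom}(1). By Proposition \ref{pr_threads}, (1) and (3) are equivalent, and $\epsilon_G$ is onto exactly when all finitary threads are principal.
\end{proof}

\section{Groups Whose Quotients Are Chu}
We come to our main result. The images $D(G)$ below carry the discrete topology.

\begin{theorem}\label{th_main}
For a MAP discrete group $G$ the following are equivalent.
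\begin{enumerate}
\item[(a)] $G$ has no non-abelian free subgroup, and there is $d\in\N$ such that $\mdus(D(G))\le d$ for every representation $D$.
\item[(b)] There is $m\in\N$ such that every monolithic quotient of $G$ has an abelian normal subgroup of index at most $m$.
\item[(c)] Every quotient of $G$ is Chu.
\item[(d)] Every MAP quotient of $G$ is Chu.
\end{enumerate}
\end{theorem}

For $FC$ groups this takes the following form, which contains \cite[Theorem 3.1]{HW}.

\begin{corollary}\label{co_fc}
Let $G$ be a MAP discrete $FC$ group. Then $G$ and all its quotients are Chu if and only if $\mdus(G/H)$ is bounded as $H$ runs over the normal subgroups of $G$ that have finite index in $G'$.
\end{corollary}

The hardest step is to pass from the quotients seen by representations to all quotients. Say that $G$ satisfies $(M_m)$ if every monolithic kernel in $\Omega$ belongs to $\Omega_m$. In that case each member of $\Omega$ is an intersection of members of $\Omega_m$. The condition passes to quotients. We deal with abelian normal subgroups first.

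\begin{lemma}\label{le_abelian}
Let $G$ be countable and satisfy $(M_m)$, and let $A$ be an abelian normal subgroup. Suppose that
\[\cY=\{Y\in\Omega_m:[G:C_G(AY/Y)]\le m\}\]
has trivial intersection. If $L\subset A$ is normal in $G$ and $a\in A\setminus L$, then $a\notin L(A\cap Y)$ for some $Y\in\Omega_m$.
\end{lemma}
\begin{proof}
The set $\cY$ is compact, for the same reason as $\Omega_m$. The group $G/C_G(A)$ is a subdirect product of groups of order at most $m$, so it is locally finite. Write it as the union of finite subgroups $H_1\subset H_2\subset\cdots$.

We write $A$ additively. For a prime $\ell$ and a subgroup $X\subset A$, put $X_\ell=\Z_\ell\otimes X$, where $\Z_\ell$ is the ring of $\ell$-adic integers. By flatness, $X_\ell\subset A_\ell$ and $X\mapsto X_\ell$ preserves finite intersections. We write $a$ for $1\otimes a$, and we choose $\ell$ so that $a\notin L_\ell$.

Every idempotent of $\Z_\ell H_n$ is a sum of orthogonal primitive idempotents. So we can choose inductively primitive idempotents $e_n\in\Z_\ell H_n$ such that
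\[e_{n+1}e_n=e_ne_{n+1}=e_{n+1},\qquad e_na\notin L_\ell.\]
Let $J$ be the increasing union of the $\Z_\ell$-modules $(1-e_n)A_\ell$. If $X\subset A$ is normal in $G$ and $b\in A_\ell$, then
\begin{equation}\label{eq_J}
b\in J+X_\ell\iff e_nb\in X_\ell\text{ for all large }n.
\end{equation}

Let $\Lambda$ be the compact dual of the discrete group $A_\ell/J$. Let $\Lambda_0$ consist of the $\chi\in\Lambda$ that vanish on $(A\cap Y)_\ell$ for some $Y\in\Omega_m$. It is closed, because $\Omega_m$ is compact and each tensor involves only finitely many elements of $A$. By \eqref{eq_J}, some $\chi\in\Lambda$ vanishes on $L_\ell$ but not on $a$. It therefore suffices to prove that $\Lambda_0=\Lambda$.

Let $\Lambda_1$ consist of the $\Z_\ell$-linear maps $A_\ell/J\to\Q_\ell/\Z_\ell$ that vanish on $(A\cap Y)_\ell$ for some finite intersection $Y$ of members of $\cY$. Embedding $\Q_\ell/\Z_\ell$ in the circle, we regard $\Lambda_1$ as a subgroup of $\Lambda$. We show that it is dense and contained in $\Lambda_0$.

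\emph{Density.} Suppose that $\Lambda_1$ annihilates $b\in A_\ell$. Linear maps to $\Q_\ell/\Z_\ell$ separate the points of any $\Z_\ell$-module, so $b\in J+(A\cap Y)_\ell$ for every $Y\in\cY$. By \eqref{eq_J}, for each such $Y$ there is a finite subset of $A\cap Y$ whose normal closure $N_Y$ satisfies $e_nb\in(N_Y)_\ell$ for all large $n$. By (C1), finitely many of the $N_Y$ have trivial intersection. Hence $e_nb=0$ for large $n$, and $b\in J$. Thus $\Lambda_1$ separates the points of $A_\ell/J$, which means that it is dense.

\emph{Inclusion.} Let $0\ne\chi\in\Lambda_1$, with $Y$ as in the definition of $\Lambda_1$. Since $G$ acts on $A/(A\cap Y)$ through a finite group, some $H_n$ induces the same automorphisms as $G$. Put $R=\Z_\ell H_n$ and consider the map of left $R$-modules
\[\theta:A_\ell\to W=\Hom_{\Z_\ell}(e_nR,\Q_\ell/\Z_\ell),\qquad\theta(b)(r)=\chi(rb).\]
The ring $R$ is semiperfect and $e_n$ is primitive, so $e_nR$ has a largest proper submodule. By duality, $W$ has a least non-zero submodule. Also $W$ is an $\ell$-group, so its $H_n$-invariant subgroups are $R$-submodules.

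Let $X=\{b\in A:\theta(b)=0\}$. This subgroup contains $A\cap Y$ and is $H_n$-invariant, so it is normal in $G$. Since $\chi(b)=\theta(b)(e_n)$, the map $\chi$ vanishes on $X_\ell$, and $X\neq A$. As $A/X$ embeds in $W$, there is $c\in A\setminus X$ that belongs to every normal subgroup $X_1$ of $G$ with $X\subsetneq X_1\subset A$. The subgroup $XY$ meets $A$ in $X$. Enlarge it to a normal subgroup $K$ that is maximal among those omitting $c$. Then $A\cap K=X$, and $K$ is a monolithic kernel in $\Omega$. By $(M_m)$ we have $K\in\Omega_m$, whence $\chi\in\Lambda_0$.
\end{proof}

\begin{proposition}\label{pr_key}
If $G$ satisfies $(M_m)$ and $\bigcap\Omega=\{1\}$, then every monolithic kernel of $G$ belongs to $\Omega_m$.
\end{proposition}
\begin{proof}
Note that $\bigcap\Omega_m=\{1\}$. Assume first that $G$ is countable. List the groups of order at most $m$ as $Q_1,\dots,Q_r$, by non-decreasing order. Let $G_i$ be the intersection of the kernels of all homomorphisms from $G$ to $Q_1,\dots,Q_i$, and put $G_{r+1}=\{1\}$. Then $G_1=G$. The group $G_r$ is abelian, since it is abelian modulo every member of $\Omega_m$.

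We prove by induction on $i$ that every monolithic kernel $K\supset G_i$ lies in $\Omega$, and hence in $\Omega_m$. The case $i=1$ is vacuous. For the inductive step we pass to $G/G_i$, which satisfies the same hypotheses, and put $A=G_{i-1}/G_i$. We may assume that $A\not\subset K$. Let $a\in A$ be a witness for $K$.

\emph{Case 1: $A$ is abelian.} Lemma \ref{le_abelian} applies. Indeed, if $i\le r$, then $\cY$ contains all normal subgroups of index at most $m$, and if $i=r+1$, then $\cY=\Omega_m$. Taking $L=A\cap K$ and using Lemma \ref{le_mod}(1), we obtain $Y\in\Omega_m$ with $A\cap Y\subset K$. Lemma \ref{le_mod}(2), with the roles of $A$ and $Y$ exchanged, gives $K_1\supset A$ with $K_1\cap Y\subset K$. By induction $K_1\in\Omega$, so $K\in\Omega$.

\emph{Case 2: $A$ is not abelian.} Then $i\le r$, and $G$ is locally finite. The homomorphisms $\varphi:G\to Q_i$ separate the points of $A$. The proper subgroups and proper quotients of $Q_i$ occur earlier in the list. So whenever $\varphi(A)\ne\{1\}$, the map $\varphi$ is onto, $Q_i$ is monolithic, and $\varphi(A)$ is its monolith $T$. In particular $T$ is non-abelian, and is a direct product of non-abelian simple groups.

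The maps $\varphi$ with $\varphi(a)\ne1$ form a compact set. Hence there is a finite subgroup $H\ni a$ that all of them map onto $Q_i$. The normal closure of $a$ in $H$ is a subdirect product of finitely many copies of $T$, so it is perfect. The monolith of $G/K$ is therefore non-abelian.

We finish as in J\'onsson's lemma \cite{jonsson}. If two normal subgroups are not contained in $K$, then neither is their commutator, nor therefore their intersection. If each $Y\in\Omega_m$ had an element outside $K$, then (C1) would give finitely many normal subgroups, none contained in $K$, with trivial intersection. This is impossible, so $K$ contains a member of $\Omega_m$. The countable case is proved.

Now let $G$ be arbitrary. For a finite set $S\subset G$, put
\[R_k(S,G)=\textstyle\bigcap\{Y\in\Omega_k(G):S\subset Y\}.\]
By (C2), we have the following fact.
\begin{enumerate}
\item[$(*)$] If $a$ is a witness for $K$ and $a\notin R_m(S,G)$ for all finite $S\subset K$, then some $Y\in\Omega_m$ contains $K$ and omits $a$. Hence $K=Y\in\Omega_m$.
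\end{enumerate}
It follows that $(M_m)$ is equivalent to the equality $R_k(S,G)=R_m(S,G)$ for all $k\ge m$ and all finite $S$.

For a subgroup $H\supset S$ we have $R_k(S,H)\subset R_k(S,G)$. Conversely, each $g\in R_k(S,G)$ lies in $R_k(S,H)$ for some finitely generated $H$. Otherwise, choose for every finitely generated $H\supset S\cup\{g\}$ a member of $\Omega_k(H)$ that contains $S$ and omits $g$. A cluster point of this net in $2^G$ would be a member of $\Omega_k(G)$ with the same two properties.

Adjoining such finitely generated subgroups in countably many steps, we can place any finite subset of $G$ in a countable subgroup $H$ such that
\[R_k(S,H)=H\cap R_k(S,G)\quad\text{for all $k$ and all finite $S\subset H$.}\]
This $H$ satisfies the hypotheses of the proposition. By the countable case, $R_m(S,H)$ is the normal closure of $S$ in $H$. Consequently $R_m(S,G)$ is the normal closure of $S$ in $G$ for every finite $S$, and $(*)$ applies to every monolithic kernel.
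\end{proof}

\begin{proposition}\label{pr_suff}
If every monolithic kernel of $G$ lies in $\Omega_m$, then $G$ is Chu.
\end{proposition}
\begin{proof}
Every normal subgroup is an intersection of members of $\Omega_m$. In particular (R) holds. Let $x$ be a finitary thread. Say that $g$ \emph{solves $x$ over} a normal subgroup $N$ if $x\equiv g\pmod Y$ for all $Y\in\Omega$ containing $N$. Each such $Y$ is an intersection of monolithic kernels, so it is enough to test monolithic kernels.

Let $Y\in\Omega_m$ and $x\equiv g\pmod Y$. By Lemma \ref{le_open} and (C2), $g$ solves $x$ over the normal closure of some finite subset of $Y$. By (C1), there are finitely many normal subgroups with trivial intersection over each of which $x$ can be solved. It remains to show that solutions $g_1$ over $N_1$ and $g_2$ over $N_2$ yield a solution over $N_1\cap N_2$.

The element $g_1^{-1}g_2$ lies in every member of $\Omega_m$ that contains $N_1N_2$. Hence $g_1^{-1}g_2=n_1n_2$ with $n_i\in N_i$, and $g=g_1n_1=g_2n_2^{-1}$ solves $x$ over both $N_1$ and $N_2$. Let $K\supset N_1\cap N_2$ be a monolithic kernel. Two applications of Lemma \ref{le_mod}(2) give $K_1,K_2\in\Omega_m$ with $K_i\supset N_i$ and $K_1\cap K_2\subset K$. We have $x\equiv g$ modulo $K_1$ and $K_2$, hence modulo $K_1\cap K_2$, and hence modulo $K$.

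Thus $x$ is principal, and Theorem \ref{th_char} applies.
\end{proof}

\begin{proposition}\label{pr_nec}
If every MAP quotient of $G$, including $G$ itself, satisfies {\rm(R)}, then $G$ satisfies $(M_m)$ for some $m$.
\end{proposition}
\begin{proof}
Call a normal subgroup $P$ \emph{good} if it is an intersection of members of $\Omega$ and $G/P$ satisfies $(M_k)$ for some $k$. By Proposition \ref{pr_key}, all monolithic kernels containing $P$ then lie in $\Omega_k$. So, by Lemma \ref{le_mod}(2), the intersection of two good subgroups is good.

Suppose that $\{1\}$ is not good, and choose $m_0$ with $\bigcap\Omega_{m_0}=\{1\}$. For a finite set $S$, let $\overline S$ be the intersection of the members of $\Omega$ that contain $S$. If every $Y\in\Omega_{m_0}$ contained a finite set $S$ with $\overline S$ good, then (C1) would express $\{1\}$ as a finite intersection of good subgroups. Hence there is $P_0\in\Omega_{m_0}$ with the following property: for every finite $S\subset P_0$ and every $k$, some monolithic kernel in $\Omega\setminus\Omega_k$ contains $S$.

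We construct subgroups $P_0\supset P_1\supset\cdots$ in $\Omega$, finite sets $\emptyset=S_0\subset S_1\subset\cdots$ with $S_n\subset P_n$, and elements $g_n\notin P_n$, so that every $Y\in\Omega_n$ containing $S_n$ contains $g_n$.

Suppose that $P_{n-1}\in\Omega_k$. Take a monolithic kernel $K\in\Omega\setminus\Omega_{nk}$ containing $S_{n-1}$. Then $P_{n-1}\not\subset K$. Let $g_n\in P_{n-1}$ be a witness for $K$, and put $P_n=P_{n-1}\cap K$. If some $Y\in\Omega_n$ contained $P_n$ and omitted $g_n$, then Lemma \ref{le_mod}(1) would give $K\supset P_{n-1}\cap Y\in\Omega_{nk}$, contrary to the choice of $K$. Now (C2) provides $S_n$, which we enlarge to contain $S_{n-1}$.

The subgroup $L=\bigcap_nP_n$ contains every $S_n$ and no $g_n$. So $G/L$ is MAP, while $g_nL$ is a non-trivial element of $\bigcap\Omega_n(G/L)$ for every $n$. This contradicts (R).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_main}]
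(a)$\Rightarrow$(b). Since $G$ is MAP, Theorem \ref{th_thom}(1) gives $\bigcap\Omega=\{1\}$. Let $K\in\Omega$ be a monolithic kernel with witness $a$. Any representation of $G/K$ that is non-trivial on $a$ is faithful, and one exists by Lemma \ref{le_va}(1). By (a), one exists in dimension $d$. So $G$ satisfies $(M_{j(d)})$, and Proposition \ref{pr_key} gives (b).

(b)$\Rightarrow$(a). Every quotient of $G$ satisfies (R) with the same $m$. So $G$ satisfies a law, and all its quotients have $\mdus\le m$.

(b)$\Rightarrow$(c) is Proposition \ref{pr_suff}, because (b) passes to quotients. (c)$\Rightarrow$(d) is trivial. Finally, (d)$\Rightarrow$(b) follows from Theorem \ref{th_char} and Propositions \ref{pr_nec} and \ref{pr_key}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{co_fc}]
The bound is necessary by condition (b). Conversely, let $d$ be a bound. An $FC$ group has no non-abelian free subgroup. If $D$ is a representation, then $D(G)$ is a virtually abelian $FC$ group, so its center has finite index. By Schur's theorem, $H=G'\cap\ker D$ has finite index in $G'$.

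The subgroup $(\ker D)/H$ is central in $G/H$ and embeds in $G/G'$. So every irreducible representation of $G/H$ can be multiplied by a character of $G/G'$ to become trivial on $\ker D$, and this does not change it on $G'$. It follows that representations of $D(G)$ of dimension at most $d$ separate the points of $D(G)'$. Characters detect the remaining elements. Hence condition (a) holds.
\end{proof}

\begin{example}
Let an elementary abelian $2$-group $B$ act in any way on an abelian group $A$ whose elements have odd order. Then $A\rtimes B$ is Chu.
\end{example}
\begin{proof}
In any quotient, each $b\in B$ splits the image of $A$ into two normal subgroups, on which it acts as $1$ and $-1$. In a monolithic quotient one of them is trivial, so there is an abelian normal subgroup of index at most $2$. Apply Proposition \ref{pr_suff}.
\end{proof}

For instance, the restricted wreath product $(\bigoplus_n\Z/3^n\Z)\wr B$ is Chu. When $B$ is infinite, this group is neither $FC$ nor virtually abelian, and its commutator subgroup has infinite exponent.

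\section{$FC$ Groups}
We now show that the condition on threads cannot be dropped from Theorem \ref{th_char}, or replaced by a Borel condition. We write $F^{(V)}$ for the direct sum of copies of $F$ indexed by $V$. If $F$ is finite, every subgroup of $F^{(V)}$ is an $FC$ group of finite exponent that satisfies (R).

\begin{theorem}\label{th_sylow}
For a finite group $F$ the following are equivalent:
\begin{enumerate}
\item the Sylow subgroups of $F$ are abelian;
\item every group in the variety generated by $F$ is Chu;
\item every subgroup of $F^{(\N)}$ is Chu.
\end{enumerate}
If $F$ has a non-abelian Sylow $q$-subgroup, then $F^{(\N)}$ has a subgroup $G$ such that $G^{xx}$ is the discrete group $G\times\Z/q\Z$, with $\epsilon_G$ the inclusion of the first factor. In particular, $G$ is not dense in $G^{xx}$, and $G^{xx}$ is not Chu.
\end{theorem}

When $F$ is dihedral of order $8$, this group has $\mdus(G)=2$. That value is the least possible, since $\mdus(G)=1$ forces $G$ to be abelian.

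For the next theorem, we identify countably infinite groups with points of the Polish space $\mathcal G$ of group structures on $\N$. A coanalytic set is \emph{complete} if every coanalytic set is Borel reducible to it. Such a set is not Borel (see \cite{kechris}).

\begin{theorem}\label{th_complete}
The Chu groups form a complete coanalytic subset of $\mathcal G$. For any prime $q$, the reductions can be chosen so that their values are isomorphic to subgroups of $F^{(\N)}$, where $F$ is a fixed group of order $q^{11}$.
\end{theorem}

Both results come from one construction. Fix a prime $q$ and a countable graph $\Gamma$ of bounded degree with vertex set $V$. Put $Z=\F_q^{(V)}$. For an edge $e=\{u,v\}$, let $\partial e=1_u-1_v\in Z$, which is defined up to sign. We say that $G$ is \emph{modelled on} $\Gamma$ if $Z$ is a central subgroup of $G$, and $G$ is generated by $Z$ and two families $(x_\alpha)$, $(y_\beta)$ such that:
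\begin{enumerate}
\item[(i)] elements of the same family commute;
\item[(ii)] each $x_\alpha$ or $y_\beta$ fails to commute with at most four members of the other family;
\item[(iii)] the non-commuting pairs $(x_\alpha,y_\beta)$ correspond bijectively to the edges $e$, and $[x_\alpha,y_\beta]=\pm\partial e$.
\end{enumerate}

A \emph{jump} of $f\in\F_q^V$ is an edge at whose ends $f$ takes different values. The set $C_r$ of functions with at most $r$ jumps is compact, and $C=\bigcup_rC_r$ is a vector space. Let $Z^\infty$ be the group of linear maps $C\to\F_q$ that are continuous on every $C_r$ and vanish on every $1_v$.

\begin{proposition}\label{pr_graph}
If $G$ is modelled on $\Gamma$, then $G$ satisfies {\rm(R)} and $G^{xx}=G\times Z^\infty$ algebraically. Thus $G$ is Chu if and only if $Z^\infty=0$.
\end{proposition}
\begin{proof}
Let $\zeta=e^{2\pi i/q}$. The characters of $Z$ are the maps $\chi_f(c)=\zeta^{\langle f,c\rangle}$ with $f\in\F_q^V$.

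Suppose that $f\in C_r$. Let $B$ be generated by $Z$, all $y_\beta$, all $x_\alpha^q$, and those $x_\alpha$ that are not involved in a jump of $f$. This is a normal subgroup of index dividing $q^r$, and $\chi_f$ is trivial on $B'$. Extend $\chi_f$ to $B$, induce it to $G$, and take a multiple. We obtain $D_f\in G^x_{q^r}$ in which $Z$ acts by the scalars $\chi_f$. The representations $D_{1_v}$ and the characters of $G/Z$ separate points, so $\mdus(G)<\infty$. As $G$ is nilpotent, (R) follows.

Conversely, suppose that $\chi_f$ occurs in a representation of dimension $n$, and that $f$ has at least $k$ jumps. By (ii), the pair belonging to an edge commutes with the pairs belonging to all but at most $32$ edges, itself included. So we can select $s\ge k/32$ jumps whose pairs commute with one another. On the $\chi_f$-eigenspace they give operators $X_t,Y_t$, $1\le t\le s$, with $[X_t,Y_t]$ a primitive $q$-th root of unity. Let $\xi$ be a common eigenvector of the $X_t$. The vectors $Y_1^{i_1}\cdots Y_s^{i_s}\xi$, $0\le i_t<q$, are common eigenvectors with distinct systems of eigenvalues, so $n\ge q^s$. Hence there is $r=r(n)$ such that only characters $\chi_f$ with $f\in C_r$ occur in dimension $n$.

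It follows that the closure $\overline Z$ of $Z$ in $bG$ has dual group $C$. So $\overline Z=\Hom(C,\F_q)$, and $\lambda\in\overline Z$ acts on $\chi_f$-eigenspaces as $\zeta^{\lambda(f)}$. We claim that $\lambda\in G^{xx}$ if and only if $\lambda$ is continuous on every $C_r$.

Let $\lambda\in G^{xx}$, and let $f_i\to f$ in $C_r$. Any cluster point $D$ of $(D_{f_i})$ in $G^x_{q^r}$ acts on $Z$ by $\chi_f$, so $D(\lambda)=\zeta^{\lambda(f)}I$. By compactness, $\lambda(f_i)\to\lambda(f)$. In the other direction, if $\lambda$ is continuous on $C_{r(n)}$, then on this set $\lambda(f)=\phi(f|_S)$ for some finite $S\subset V$ and some function $\phi$. For $D\in G_n^x$ we then have
\[D(\lambda)=\sum_{\sigma\in\F_q^S}\zeta^{\phi(\sigma)}P_\sigma(D),\]
where the $P_\sigma(D)$ are the spectral projections of the finite subgroup $\F_q^S$ of $Z$. These depend continuously on $D$, and the claim is proved.

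The functions $1_v$ lie in a single $C_r$ and tend to $0$. So each $\lambda\in G^{xx}\cap\overline Z$ vanishes on almost all of them, and $G^{xx}\cap\overline Z=Z\oplus Z^\infty$. Since $G/Z$ is abelian, it is Chu. Hence $G^{xx}=G\cdot(G^{xx}\cap\overline Z)$ and $G\cap\overline Z=Z$. As $\overline Z$ is central, the result follows.
\end{proof}

Non-zero elements of $Z^\infty$ arise from thick ends of the graph.

\begin{lemma}\label{le_rays}
Let $\lambda:C\to\F_q$ be linear. Suppose that for every $r$ there are $2r+1$ disjoint rays in $\Gamma$ along each of which every $f\in C$ is eventually equal to $\lambda(f)$. Then $0\ne\lambda\in Z^\infty$.
\end{lemma}
\begin{proof}
Clearly $\lambda(1_v)=0$ and $\lambda(1_V)=1$. A function $f\in C_r$ has no jump on at least $r+1$ of the rays. So $\lambda(f)$ is the value that $f$ takes at the majority of their initial vertices, and this is continuous in $f$.
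\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_sylow}]
If (1) holds, the variety generated by $F$ is residually finite by Ol'shanskii's theorem \cite{olsh}. The orders of its monolithic members are then bounded \cite[Theorem 10.15]{FM}. So (2) follows from Proposition \ref{pr_suff}, and it implies (3).

Suppose that $F$ has a non-abelian Sylow $q$-subgroup $P$. Take a non-central element $y$ of the second center of $P$, and $x\in P$ not commuting with $y$. Replacing $x$ by a power, we may assume that $z=[x,y]$ has order $q$. Note that $z$ is central in $P$.

Let $\Gamma$ be the square grid on $V=\Z^2$, and color its unit squares like a chessboard. Put $Z=\langle z\rangle^{(V)}\subset F^{(V)}$. For a black square $\alpha$, let $x_\alpha$ have the coordinate $x^{(-1)^{v_1+v_2}}$ at each corner $v=(v_1,v_2)$ of $\alpha$. For a white square $\beta$, let $y_\beta$ have the coordinate $y$ at each corner of $\beta$. All other coordinates are trivial. Squares of different colors are either disjoint or share exactly one edge $e$, and in the latter case $[x_\alpha,y_\beta]=\pm\partial e$. Each edge occurs once in this way. So the group $G$ generated by $Z$ and these elements is modelled on $\Gamma$.

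Every $f\in C$ is constant outside a finite set, so $Z^\infty$ has dimension at most one. The value at infinity is a non-zero element of $Z^\infty$, by Lemma \ref{le_rays} applied to horizontal rays. Thus $G^{xx}=G\times\Z/q\Z$. By (R), $G$ is a discrete subgroup of $G^{xx}$, and therefore closed. Having finite index, it is open. So $G^{xx}$ is discrete, and it is not Chu because its retract $G$ is not.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_complete}]
\emph{The set is coanalytic.} The set $\{(G,Y):Y\in\Omega_m(G)\}$ is closed in $\mathcal G\times2^\N$, and projection along a compact factor preserves closed sets. So (R) is a Borel condition.

By Lemma \ref{le_open} and compactness, every finitary thread can be specified by a sequence $\xi=(\xi_m)$ of continuous maps $2^\N\to\N$, through the rule $x\equiv\xi_m(Y)\pmod Y$ for $Y\in\Omega_m$. There are only countably many such maps, so $\xi$ ranges over a Polish space. For fixed $m,k,g$, the following conditions on $(G,\xi)$ are closed:
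\begin{itemize}
\item there are $Y\in\Omega_m$ and $Y_1\in\Omega_k$ with $Y\subset Y_1$ and $\xi_m(Y)^{-1}\xi_k(Y_1)\notin Y_1$;
\item there is $Y\in\Omega_m$ with $g^{-1}\xi_m(Y)\notin Y$.
\end{itemize}
Hence the statement that $\xi$ specifies a non-principal thread is Borel. Such a thread is finitary, since each $\xi_m$ has finite range. The assertion now follows from Theorem \ref{th_char}.

\emph{A family of groups.} Let $\Gamma$ be the graph on $V=2^{<\omega}\times\N$, where $\N=\{1,2,\dots\}$, that joins $(t,i)$ to $(t,i+1)$, $(t0,i)$ and $(t1,i)$. Its degrees are at most $5$. At each vertex, label the incident edges by distinct numbers from $1$ to $5$.

Let $F$ be the Heisenberg group of order $q^{11}$ over $\F_q$. It has generators $a_1,\dots,a_5,b_1,\dots,b_5$, where $[a_i,b_i]=z$ is central of order $q$ and all other pairs commute. Let $e=\{u,v\}$ be an edge with label $i$ at $u$ and label $k$ at $v$. Define $x_e,y_e\in F^{(V)}$ to be supported on $(u,v)$, with coordinates $(a_i,a_k^{-1})$ and $(b_i,b_k)$ respectively.

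For a function $w:2^{<\omega}\to\N$, let $\Gamma_w$ be the induced subgraph on $V_w=\{(t,i):i\le w(t)\}$. Let $G_w$ be generated by $\langle z\rangle^{(V_w)}$ and the elements $x_e,y_e$ for the edges $e$ of $\Gamma_w$. Then $G_w$ is modelled on $\Gamma_w$. For each $g\in F^{(V)}$, the set of $w$ with $g\in G_w$ is open. So, enumerating $G_w$ along a fixed enumeration of $F^{(V)}$, we obtain a Borel map $w\mapsto G_w\in\mathcal G$.

\emph{Claim: $G_w$ fails to be Chu if and only if $w(\eta|n)\to\infty$ for some $\eta\in2^\omega$.} For a node $t$, let $V(t)$ be the set of $(s,i)\in V_w$ such that $s$ extends or equals $t$, and let $f_t$ be its indicator function. The set $V(t)$ is connected, and $f_t$ has at most $w(t)$ jumps. Each $f\in C$ is constant on $V(t)$ for all sufficiently long $t$. Hence $C$ is spanned by the functions $f_t$ and $1_v$.

If $w(\eta|n)\to\infty$, let $\lambda(f)$ be the value of $f$ on $V(\eta|n)$ for large $n$. For each $i$, the vertices $(\eta|n,i)$ with $n$ large form a ray in $\Gamma_w$. Lemma \ref{le_rays} gives $Z^\infty\ne0$.

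Suppose now that there is no such $\eta$, and let $\lambda\in Z^\infty$. For each $\eta$, some subsequence of $(f_{\eta|n})$ stays in a single $C_r$, and it converges to $0$. So $\lambda(f_{\eta|n})=0$ for infinitely many $n$. By compactness of $2^\omega$, the cylinder determined by any node $t$ is a disjoint union of finitely many cylinders, determined by nodes $s_1,\dots,s_k$ with $\lambda(f_{s_i})=0$. The function $f_t-\sum_if_{s_i}$ has finite support, so $\lambda(f_t)=0$. Thus $Z^\infty=0$, and the claim follows from Proposition \ref{pr_graph}.

\emph{The reduction.} The well-founded trees on $\omega$ form a complete coanalytic set \cite[27.1 and 32.B]{kechris}. Let $T$ be a tree on $\omega$. Write a binary word as $t=0^{n_1}1\cdots0^{n_k}10^l$, and put
\[w_T(t)=\begin{cases}k+1&\text{if }(n_1,\dots,n_k)\in T,\\1&\text{otherwise.}\end{cases}\]
If $\eta$ has finitely many ones, then $w_T(\eta|n)$ is eventually constant. Otherwise $\eta=0^{n_1}10^{n_2}1\cdots$, and $w_T(\eta|n)\to\infty$ exactly when $(n_1,n_2,\dots)$ is a branch of $T$. The map $T\mapsto w_T$ is continuous, and $G_{w_T}$ is Chu if and only if $T$ is well-founded.
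\end{proof}

\section{Some General Remarks}
For direct sums, in contrast with their subgroups, condition (R) is the only new obstruction. The next result extends \cite[Corollary 3.2]{HW}, where the summands have finite commutator subgroups of bounded exponent.

\begin{proposition}\label{pr_sum}
A direct sum $G=\bigoplus_iG_i$ of discrete groups is Chu if and only if every $G_i$ is Chu and $\sup_i\mdus(G_i)<\infty$.
\end{proposition}
\begin{proof}
The conditions are necessary, because each $G_i$ is a retract of $G$ and $\mdus(G)<\infty$. If they hold, Theorem \ref{th_thom}(1) shows that the $G_i$ satisfy (R) with a common $m$. Hence so does $G$.

For a finite set $J$ of indices, let $\pi_J:G\to G$ be the projection onto the corresponding summands. If $p\in G^{xx}$, then $\pi_i(p)\in G_i$ for every $i$. Whenever $\pi_i(p)\ne1$, choose $D_i\in(G_i)^x_m$ with $\|D_i(\pi_i(p))-I\|\ge1$. Along any infinite set of indices, $D_i\circ\pi_i$ tends to the trivial representation. So $\pi_i(p)=1$ for almost all $i$.

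After multiplying $p$ by an element of $G$, we may assume that $\pi_i(p)=1$ for all $i$. Then $\pi_J(p)=\prod_{i\in J}\pi_i(p)=1$ for all $J$. For every representation $D$ we have $D\circ\pi_J\to D$, so $D(p)=I$. Thus $p=1$.
\end{proof}

We have described three classes of discrete groups: those all of whose quotients are Chu, the Chu groups, and those that embed topologically in their quasi-duals. Each class is contained in the next, and both inclusions are proper. To see this, let $F$ be dihedral of order $8$. The group $F^{(\N)}$ is Chu by Proposition \ref{pr_sum}. Its quotients include arbitrarily large extraspecial groups, so it fails condition (b) of Theorem \ref{th_main}. By Theorem \ref{th_sylow}, it also has a subgroup that satisfies (R) and is not Chu. In particular, Chu duality is inherited neither by quotients nor by subgroups.

\end{document}
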